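\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
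\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Fusion systems generated by pearls]{Fusion systems generated by pearls: parameters, enumeration, and exoticity without the classification of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grazian and Parker described the reduced fusion systems on $p$-groups of maximal class. In one case of their theorem, where every essential subgroup is an abelian pearl, the groups and the systems were left undetermined. We parametrize these systems by invariant Lie brackets on explicit modules. For $p=5$ we count them exactly. For $p\ge7$ we show that their number on groups of order $p^n$, with $n\not\equiv1\pmod{p-1}$, is $p^{(p-5)n/(4p-4)}$ up to a bounded factor. We then prove that, for each odd prime $p$, all but finitely many of them are exotic, and we do so without the classification of the finite simple groups. This answers a question of Aschbacher and Oliver.
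\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $p$ is an odd prime. A finite group $G$ with Sylow $p$-subgroup $S$ gives rise to a saturated fusion system $\F_S(G)$. Systems of this form are \emph{realizable}, and all other saturated fusion systems are \emph{exotic}. We refer to \cite{AKO} for the general theory.

Let $S$ have order $p^n\ge p^4$ and maximal class. Write $\gamma_j(S)$, $j\ge2$, for the terms of its lower central series, and put $\gamma_1(S)=C_S(\gamma_2(S)/\gamma_4(S))$. The group $S$ is \emph{exceptional} if $\gamma_1(S)\ne C_S(Z_2(S))$. An essential subgroup which is elementary abelian of order $p^2$ is an \emph{abelian pearl}. No other pearls occur in this paper, so we drop the adjective.

\begin{definition}
A \emph{pearl system} is a reduced saturated fusion system, on a non-exceptional $p$-group of maximal class and order at least $p^4$, in which every essential subgroup is a pearl.
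\end{definition}

\subsection{Historical context}

Pearls were introduced by Grazian \cite{Gr}. The pearl systems with $p=3$ are listed in \cite{DRV,PS} and \cite[Appendix B]{GP}, and those with $\gamma_1(S)$ abelian were found by Oliver \cite{Ol}.

Grazian and Parker \cite[Theorem A]{GP} divide the reduced fusion systems on groups of maximal class into three cases. Cases (ii) and (iii) come with lists. Case (i) consists of the pearl systems with $\gamma_1(S)$ non-abelian, and their theorem says that these are simple and exotic. Two problems remain, and both are discussed in the introduction of \cite{GP}.

The first is to determine the systems in case (i) when $p\ge5$. Some small orders are treated in \cite{Gr} and \cite[Example 1.2]{GP}, but the case $p=5$ is already marked as open in \cite{Gr}. The closest work on the groups themselves is the construction of Leedham-Green and McKay \cite[Chapter 8]{LM}, its study in the presence of an automorphism of order $p-1$ by Dietrich and Eick \cite{DE}, and its Lie ring version due to Eick, Komma and Saha \cite{EKS1,EKS2}.

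The second concerns the word ``exotic''. The proof in \cite{GP} inspects the list of finite simple groups. Aschbacher and Oliver \cite[Question 7.7]{AO} asked for a way of proving exoticity at odd primes which avoids the classification. As far as we know, this has not been done for any fusion system.

\subsection{The main theorems}

Let $p\ge5$. Let $\Gamma=\la x\ra\rtimes\{w_a\mid a\in\GF(p)^\times\}$, where $x$ has order $p$ and $x^{w_a}=x^a$. Write $\wt a\in\Z_p$ for the root of unity lifting $a$, and put $T=x-1$. For $n\ge4$ and $c\in\GF(p)$, with $c=0$ unless $n\equiv2\pmod{p-1}$, define
\[
L_{n,c}=\Z_p[x]\big/\big(T^{n-1},\ 1+x+\dots+x^{p-1}-cT^{n-2}\big).
\]
This is a $\Gamma$-module of order $p^{n-1}$, on which $x$ acts by multiplication and $w_a$ acts by $g(x)\mapsto\wt a^{\,1-n}g(x^a)$. A Lie bracket $\beta$ on $L=L_{n,c}$ is \emph{admissible} if it is $\Gamma$-invariant, has nilpotency class less than $p$, and satisfies $\beta(L,T^iL)\subseteq T^{i+2}L$ for all $i\ge0$.

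Given such a bracket, let $Q$ be the Lazard correspondent of $(L,\beta)$ and let $S=Q\rtimes\la x\ra$. Let $s_1\in Q$ be the element $1\in L$, and put $S_i=\la xs_1^i\ra S'$ for $i\in\GF(p)$. Choose $I$ with $0\in I\subseteq\GF(p)$, where $I=\{0\}$ unless $n\equiv0\pmod{p-1}$. We write $\F(c,\beta,I)$ for the fusion system on $S$ generated by the automorphisms $w_a$ and by the groups $\SL(C_S(xs_1^i))$, $i\in I$.

\begin{mainthm}\label{A}
Suppose that $p\ge5$ and $n\ge4$.
\begin{enumerate}
\item If $n\equiv1\pmod{p-1}$, there is no pearl system on a group of order $p^n$. Otherwise, the pearl systems with $|S|=p^n$ and $\gamma_1(S)$ non-abelian are, up to isomorphism, exactly the systems $\F(c,\beta,I)$ with $\beta\neq0$.
\item There is an isomorphism $\F(c,\beta,I)\to\F(c',\beta',I')$ matching the two subgroups $S_0$ if and only if $c'=c$, $\beta'=k\beta$ and $I=kI'$ for some $k\in\Z_p^\times$.
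\end{enumerate}
In particular, if $n\not\equiv0,1\pmod{p-1}$, the isomorphism classes correspond bijectively to the pairs $(c,\Z_p^\times\beta)$ with $\beta\ne0$.
\end{mainthm}

Let $N_p(n)$ be the number of isomorphism classes of fusion systems in case (i) of \cite[Theorem A]{GP} with $|S|=p^n$.

\begin{mainthm}\label{B}
Suppose that $n\not\equiv1\pmod{p-1}$.
\begin{enumerate}
\item For $p\ge7$ there are positive constants $c_p$ and $C_p$ such that, for all sufficiently large $n$,
\[
c_p\,p^{\frac{(p-5)n}{4(p-1)}}\le N_p(n)\le C_p\,p^{\frac{(p-5)n}{4(p-1)}}.
\]
\item For $n\ge6$, let $j(n)$ be the number of integers $i\equiv1-n\pmod4$ with $\max\{2,(n-4)/2\}\le i\le n-3$. Then
\[
N_5(n)=\begin{cases}7j(n)&n\equiv0\pmod 4,\\ 5j(n)&n\equiv2\pmod 4,\\ 5j(n)+1&n\equiv3\pmod 4.\end{cases}
\]
\end{enumerate}
\end{mainthm}

The proof of (ii) lists the systems. The values $N_5(6)=5$ and $N_5(7)=6$ agree with the machine calculations in \cite{Gr} and \cite[Example 1.2]{GP}.

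\begin{mainthm}\label{C}
For every odd prime $p$ there is an integer $n_0(p)$ for which the following statement has a proof independent of the classification of the finite simple groups. If $\F$ is a realizable pearl system on a group $S$ of order at least $p^{n_0(p)}$, then $p=3$, there are three $S$-classes of pearls, and $\gamma_1(S)$ is abelian.
\end{mainthm}

The exception is realized by the groups $\PSL_3(q)$ with $q\equiv1\pmod9$. Theorem~\ref{C} applies to infinitely many simple fusion systems for each odd prime, and so answers the question of Aschbacher and Oliver.

These results have three limitations. For $p\ge7$ we do not solve the Jacobi identity in closed form. We have not computed $n_0(p)$, and below this bound exoticity still rests on the classification. Finally, we do not remove the classification from the determination of the essential subgroups in \cite[Theorem D]{GP}. That theorem is not used here.

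\subsection{An overview of the paper}

Sections~\ref{sec:char} and~\ref{sec:max} contain preliminaries, and Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:AB}.

For Theorem~\ref{C} we suppose that $G$ realizes $\F$. We transport virtual characters of small norm from a soluble group $H$ to $G$, and we evaluate them on products of two involutions, as Brauer and Suzuki do in \cite{BS}. This gives a Diophantine equation in two character degrees. The difficulty is that centralizers of $p$-elements in $G$ are not known to be $p$-soluble. Section~\ref{sec:local} builds a substitute for the missing quotients, and Section~\ref{sec:even} proves $p$-solubility wherever involutions are involved. Section~\ref{sec:C} derives and solves the equation.

Our isometries follow the ideas of Dade \cite{Da} and of Puig and Usami \cite{PU}. The product $*$ below is that of Brou\'e and Puig \cite{BP}. Lemma~\ref{glue} is a character version of a standard argument with $p$-permutation modules. Proposition~\ref{ST} is modelled on the theorem of Smith and Tyrer \cite{ST}, which treats abelian Sylow subgroups with automizer of order $2$.

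\subsection{Non-standard notation}

We put $e=p-1$. For a finite group $M$, $\Ch(M)$ is its ring of virtual characters, and members of $\Z_{(p)}\otimes\Ch(M)$ are called \emph{$p$-integral}. The \emph{norm} of $\psi$ is $\la\psi,\psi\ra=\|\psi\|^2$. A virtual character of norm $1$ may have negative degree; its kernel is that of the corresponding irreducible character.

When an element is written as $us$, it is understood that $u$ is its $p$-part and $s$ its $p'$-part. For a conjugation-invariant function $\kappa$ on $p$-elements, we put $(\kappa*\psi)(us)=\kappa(u)\psi(us)$. A function on a Sylow $p$-subgroup is \emph{stable} if it is the restriction of such a function $\kappa$.

\section{General character theoretical results}\label{sec:char}

For a function $w$ on the $p$-regular elements of a group $C$, put $[w]_C=|C|_{p'}^{-1}\sum_sw(s)$. Thus $[1]_C=1$ when $C$ is $p$-nilpotent. For class functions on $M$ we have
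\begin{equation}\label{sections}
\la\psi,\psi'\ra=\sum_u|C_M(u)|_p^{-1}\,\big[s\mapsto\psi(us)\ov{\psi'(us)}\,\big]_{C_M(u)},
\end{equation}
where $u$ runs over representatives of the classes of $p$-elements.

\begin{lemma}\label{integral}
Let $M$ be a finite group.
\begin{enumerate}
\item If $\kappa$ is a stable virtual character of a Sylow $p$-subgroup, then $\kappa*1\in\Ch(M)$.
\item Let $\psi$ be $p$-integral. Suppose that, for each $p$-element $u$ and each $p'$-subgroup $B\le C_M(u)$, the function $s\mapsto\psi(us)$ is a combination of $\Irr(B)$ with algebraic integer coefficients. Then $\psi\in\Ch(M)$.
\item Let $W$ be a normal $p$-subgroup of $M$. Let $\Phi$ be $p$-integral, constant on cosets of $W$, and zero on elements whose $p$-part is outside $W$. If $\kappa$ is an $M$-invariant $p$-integral function on $W$, then $\kappa*\Phi$ is $p$-integral.
\end{enumerate}
\end{lemma}

\begin{proof}
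By Brauer's induction theorem it suffices to restrict to subgroups $R\times B$, with $R$ a $p$-group and $B$ a $p'$-group. Part (i) is then clear. In (ii) the multiplicities lie in $\Z_{(p)}$ and become algebraic integers on multiplication by $|R|$, so they are integers. In (iii) the restriction of $\Phi$ is $\Ind_{R\cap W}^R(1)\times\omega$ with $\omega$ $p$-integral, and that of $\kappa*\Phi$ is $\Ind_{R\cap W}^R(\kappa)\times\omega$.
\end{proof}

\begin{lemma}\label{roots}
Suppose that $N\ge4$ and that $v_1,\dots,v_N\in\Ch(M)$ have norm $2$ and pairwise inner products $1$. Then $v_i=\chi_i-\chi_0$ for orthonormal $\chi_0,\dots,\chi_N\in\Ch(M)$.
\end{lemma}

\begin{proof}
Any two of the $v_i$ share exactly one constituent, with the same sign. Four or more distinct $2$-element sets which meet pairwise have a common element.
\end{proof}

Given an involution $\tau\in M$, let $h(\psi)$ be the mean of $\psi(\tau_1\tau_2)$ over all pairs of conjugates $\tau_1,\tau_2$ of $\tau$. For $\chi\in\Ch(M)$ of norm $1$, put $\omega_\chi=\chi(\tau)/\chi(1)$. A class sum acts as a scalar in an irreducible representation, so
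\begin{equation}\label{hchi}
h(\chi)=\chi(1)\,\omega_\chi^2.
\end{equation}
We use this together with the identity
\begin{equation}\label{three}
d_1\omega_1^2+d_2\omega_2^2-\frac{(d_1\omega_1+d_2\omega_2)^2}{d_1+d_2}=\frac{d_1d_2(\omega_1-\omega_2)^2}{d_1+d_2}.
\end{equation}

\section{Maximal class $p$-groups and pearls}\label{sec:max}

In this section $S$ is non-exceptional of maximal class and order $p^n\ge p^4$. We put $Q=\gamma_1(S)$ and $Z(S)=\la z\ra$. None of the results quoted in this section depends on the classification of the finite simple groups.

\begin{lemma}\label{facts}
The following hold.
\begin{enumerate}
\item If $y\in S\setminus Q$, then $|C_S(y)|=p^2$, $C_Q(y)=Z(S)$ and $y^S=yS'$.
\item If $n>p+1$, then $Q$ has sectional rank at most $p-1$, $\Omega_1(Q)=\gamma_{n-e}(S)$, and $\mho^1(\gamma_i(S))=\gamma_{i+e}(S)$ for $i\ge1$.
\item There is $\ell\ge(n-3p)/2$ with $[\gamma_i(S),\gamma_j(S)]\le\gamma_{i+j+\ell}(S)$ for all $i,j\ge1$.
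\item If $p\ge5$, then $Q$ has nilpotency class less than $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) see \cite[Lemmas 3.2 and 3.4]{GP}. Parts (iii) and (iv) are weak forms of the bounds of Blackburn, Shepherd, and Leedham-Green and McKay; see \cite{Sh} and \cite[Section 3.4]{LM}.
\end{proof}

\begin{lemma}\label{torus}
Suppose that $\F$ is a pearl system on $S$.
\begin{enumerate}
\item $\Aut_\F(S)=\Inn(S)E$, where $E=\{w_a\mid a\in\GF(p)^\times\}$ has order $e$. The element $w_a$ acts as the power $a$ on $S/Q$, and as the power $a^{j-n}$ on $\gamma_j(S)/\gamma_{j+1}(S)$.
\item Every pearl $P$ has the form $C_S(y)$ with $y\notin Q$, is normalized by a conjugate of $E$, and has $\Aut_\F(P)=\SL(P)$.
\item $n\not\equiv1\pmod e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemmas 5.18, 5.19 and Theorem 5.21]{GP}, a pearl $P$ has the stated form, $\Aut_\F(P)\ge\SL(P)$, and each element of $N_{\Aut_\F(P)}(\Aut_S(P))$ extends to an element of $\Aut_\F(S)$. Since $\F=O^{p'}(\F)$, the group $\Aut_\F(S)$ is generated by $\Inn(S)$ and extensions of elements of determinant $1$ \cite[Lemma 1.4]{Ol}. Hence each of its elements acts by mutually inverse powers on $S/Q$ and $Z(S)$, and every power occurs.

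A $p'$-automorphism which acts as $a$ on $S/Q$ and as $b$ on $Q/S'$ acts as $a^{j-1}b$ on $\gamma_j(S)/\gamma_{j+1}(S)$ \cite[Lemma 3.10]{GP}. So $b=a^{1-n}$, and (i) and (ii) follow.

If $n\equiv1\pmod e$, then $[S,E]S'$ has index $p$ in $S$. It contains every pearl by (ii), and so it contains the focal subgroup. This is impossible as $\F$ is reduced.
\end{proof}

An abelian $E$-invariant section of $S$ is the direct product of its components of \emph{weight} $j\in\Z/e\Z$, on which $w_a$ acts as the power $\wt a^{\,j}$.

\section{The proofs of Theorems~A and~B}\label{sec:AB}

In this section $p\ge5$.

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{torus}(iii) we may assume that $n\not\equiv1\pmod e$.

We first consider a triple $(c,\beta,I)$ with $\beta\ne0$. We have $|C_S(x)|=p^2$, so $S$ has maximal class and $\gamma_j(S)=T^{j-1}L$ for $j\ge2$. Admissibility shows that $Q$ centralizes each $\gamma_j(S)/\gamma_{j+2}(S)$. Thus $Q=\gamma_1(S)$ and $S$ is not exceptional.

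Put $E=\{w_a\}$. The weights on $S/S'$ are $1$ and $1-n$. Hence $S_i$ is $E$-invariant if and only if $i=0$ or $n\equiv0\pmod e$. In that case, by coprime action, $E$ normalizes a conjugate $P$ of $C_S(xs_1^i)$. The weights on $P$ are $1$ and $-1$. These are distinct, so $P$ is elementary abelian, and $\Aut_{SE}(P)$ is a Borel subgroup of $\SL(P)$. The subgroup $P$ is fully normalized and minimal centric. Semeraro's theorem \cite[Theorem 5.26]{GP} therefore allows us to adjoin the groups $\SL(P)$ to $\F_S(SE)$, one class at a time, while preserving saturation. The essential subgroups of the resulting system $\F(c,\beta,I)$ are pearls, and it is simple by \cite[Theorem 5.25(ii)]{GP}. So it is a pearl system.

Conversely, let $\F$ be a pearl system with $Q$ non-abelian, and choose a pearl $P$ normalized by $E$. Let $\la x\ra$ be its component of weight $1$, so that $\la x\ra E\cong\Gamma$. By Lemma~\ref{facts}(iv), $Q$ has a Lazard correspondent $L$. The nilpotent operator $T$ on $L$ has kernel of order $p$. So $L$ is uniserial, $T^{j-1}L=\gamma_j(S)$, and $L$ is generated over $\Z_p[x]$ by an element $s_1$ of weight $1-n$.

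The element $(1+x+\dots+x^{p-1})s_1$ has weight $1-n$ and is fixed by $x$. It therefore equals $cT^{n-2}s_1$ for some $c$, and $c=0$ unless $1-n\equiv-1\pmod e$. Comparing orders gives $L\cong L_{n,c}$. The bracket is admissible because $S$ is not exceptional. By Lemma~\ref{torus} and the Alperin--Goldschmidt theorem, $\F$ is one of the systems $\F(c,\beta,I)$, with $S_0=PS'$. This proves (i).

Now take an isomorphism as in (ii). After composing it with inner automorphisms, we may suppose that it matches the two pearls $C_S(x)$ and, by the Schur--Zassenhaus theorem, the two groups $E$. It then matches the groups $\la x\ra$, and after composing with some $w_a$ it sends $x$ to $x$. So it induces a $\Gamma$-isomorphism of Lie rings, and $c=c'$.

The $\Gamma$-endomorphisms of $L_{n,c}$ are the multiplications by ring elements fixed by all substitutions $x\mapsto x^a$. Unless $(n,c)=(p+1,1)$, we have $pL=T^eL$, and these elements are the scalars. When $(n,c)=(p+1,1)$ there are also the automorphisms $1+k'T^{n-2}$, which preserve every admissible bracket and every $S_i$. Finally, multiplication by $k^{-1}$ is an isomorphism $(L,\beta)\to(L,k\beta)$ which carries $S_i$ to $S_{i/k}$. This proves (ii).
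\end{proof}

Let $\OO=\Z_p[x]/(1+x+\dots+x^{p-1})$, with maximal ideal $\p=(T)$, and put $\fa=\p^{1-n}$. Then $L_{n,0}\cong\fa/\OO$, with $w_a$ acting as the Galois automorphism $\sigma_a$. Put $\mathcal H=\Hom_\Gamma(\bigwedge^2\fa,\fa)$. Each non-trivial character of $\la x\ra$ occurs $d=(p-3)/2$ times in $\bigwedge^2\fa$, so $\mathcal H$ is a free $\Z_p$-module of rank $d$.

\begin{lemma}\label{brackets}
The admissible brackets on $L_{n,c}$ correspond bijectively to those on $L_{n,0}$, compatibly with scalars. Each admissible bracket on $L_{n,0}$ is the sum of a map induced by a member of $\mathcal H$ and a $\Gamma$-homomorphism from $\bigwedge^2\fa$ to the socle of $L_{n,0}$.
\end{lemma}

\begin{proof}
An admissible bracket is a map $\bigwedge^2(L/T^{n-2}L)\to TL$. The modules $L/T^{n-2}L$ and $TL$, and the natural map from the second to the first, do not depend on $c$. This gives the first statement. The second holds for $\la x\ra$-homomorphisms by \cite[Theorem 8.3.7]{LM}, and we average over $E$.
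\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(i) Implied constants depend only on $p$. By Theorem~\ref{A} and Lemma~\ref{brackets}, $N_p(n)$ is within a bounded factor of the number of $\Z_p^\times$-orbits of non-zero admissible brackets on $L=\fa/\OO$. Put $k=\lceil(n-1)/e\rceil$, so that $p^k\fa\subseteq\OO\subseteq p^{k-1}\fa$.

By Lemma~\ref{brackets}, the admissible brackets lie in an abelian group which has a $d$-generator subgroup of bounded index. So $O(p^{di})$ of them have additive order $p^i$, and these form $O(p^{(d-1)i})$ orbits. Lemma~\ref{facts}(iii) gives $i\le k/2+O(1)$. As $d\ge2$, the total is $O(p^{(d-1)k/2})$.

For the lower bound let $j=\lceil k/2\rceil\ge2$ and $\beta\in p^j\mathcal H$. Then
\[
\beta(\fa,T^i\fa)\subseteq p^{j+\lfloor i/e\rfloor}\fa\subseteq T^{i+2}\fa\quad\text{and}\quad\beta(\beta(\fa,\fa),\fa)\subseteq p^{2j}\fa\subseteq\OO.
\]
So $\beta$ induces an admissible bracket of class at most $2$, which is zero only if $\beta\in p^{k-1}\mathcal H$. We obtain at least $p^{d(k-1-j)}$ brackets, in orbits of length at most $p^{k-j}$. Since $(d-1)k/2=(p-5)n/(4e)+O(1)$, part (i) follows.

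(ii) Let $p=5$. Then $\mathcal H$ consists of multiples of
\[
\vartheta(u,v)=\sigma_2(u)\sigma_{-1}(v)-\sigma_{-1}(u)\sigma_2(v).
\]
Modulo $\p^{i+j+1}$ we have $\vartheta(T^i,T^j)\equiv(-1)^{i+j}(3^i-3^j)T^{i+j}$. Hence $\vartheta(\p^i,\p^i)$ generates $\p^{2i+1}$. The Jacobi sum of $T^i,T^{i+1},T^{i+2}$ has leading term $\pm2T^{3i+3}$, so the Jacobi sums on $\p^i$ generate $\p^{3i+3}$; this is also shown in \cite{EKS2}.

Put $i=4j+1-n$. Multiplication by $5^j$ identifies $(\fa/\OO,5^j\vartheta)$ with $(\p^i/\p^{i+n-1},\vartheta)$. This map is non-zero exactly when $i\le n-3$. It satisfies the filtration condition exactly when $i\ge2$, and then the Jacobi identity exactly when $3i+3\ge i+n-1$. In that case its class is at most $3$. So $\mathcal H$ contributes $j(n)$ orbits.

The $\la x\ra$-coinvariants of $\bigwedge^2(\fa/5\fa)$ have dimension $2$, with weights $3-2n$ and $5-2n$. Exactly one of these is $-1$ modulo $4$, so the $\Gamma$-homomorphisms into the socle form a group $\la\varepsilon\ra$ of order $5$. If $n$ is even, then $\varepsilon$ is a multiple of $\vartheta$, with $i=n-3$.

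If $n$ is odd, then $n\ge7$ and $\varepsilon$ is not a multiple of $\vartheta$. Invariance under $x$ gives $\varepsilon(T^aL,T^bL)=0$ for $a+b\ge4$. So $\varepsilon$ is admissible. Jacobi sums are alternating, and may be tested on $T^as_1,T^bs_1,T^{b'}s_1$ with $a+b+b'\ge3$. Hence adding a multiple of $\varepsilon$ does not affect admissibility. A unit which fixes a non-zero bracket is $1$ modulo $5$, so there are $5j(n)+1$ orbits. This settles $n\equiv3\pmod4$. For $n\equiv2\pmod 4$ there are five values of $c$, giving $5j(n)$.

Finally let $n\equiv0\pmod4$. The orbit of $\beta$ is determined by $|Q'|$. By Theorem~\ref{A}, the normalizer of $\Inn(S)E$ in $\Aut(S)$ is therefore transitive on the five subgroups $S_i$, and the stabilizer of $S_0$ fixes them all. A regular group of degree $5$ has seven orbits on non-empty subsets. Thus $N_5(n)=7j(n)$.
\end{proof}

\section{Class functions on local subgroups}\label{sec:local}

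We turn to Theorem~\ref{C}. The prime $p$ is now fixed. A quantity is \emph{bounded} if it is bounded in terms of $p$. It is \emph{large} if it exceeds a function of $n$ which tends to infinity, and \emph{small} if it is less than the reciprocal of such a function. We take $n$ sufficiently large finitely many times, and this defines $n_0(p)$. The following hypothesis is in force for the rest of the paper.

\begin{hypothesis}\label{hyp}
$\F$ is a pearl system on a group $S$ of order $p^n$, with $n$ sufficiently large, and $G$ is a finite group of least order with $\F=\F_S(G)$. We put $H=S\rtimes E$, and $t$ is the involution of $E$.
\end{hypothesis}

As $\F$ is reduced, minimality gives $O_{p'}(G)=1$ and $G=O^p(G)=O^{p'}(G)$. In particular $G$ is perfect. The group $H/Q$ is Frobenius of order $pe$.

By Lemma~\ref{facts}, $Q$ has class at most $3$ and $\Omega_1(Q)\le Z(Q)$. All weight components of $Z(Q)$ and of $Q/Q'$ are large, and those of $Q/Q'$ are cyclic.

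Call $u\in Q$ \emph{generic} if $C_H(u)$ is a $p$-group. The image in $Q/Q'$ of any other element is fixed by a non-trivial $p'$-element of $H/Q$. So the proportion of non-generic elements in $Q$ is small.

Let $Y$ be obtained from $S$ by deleting $PS'\setminus S'$ for every pearl $P$. Let $Q_\sharp$ be the set of elements of $Q$ centralized by a non-trivial $p'$-element of $QE$.

\begin{lemma}\label{fusion}
The following hold.
\begin{enumerate}
\item The $G$-classes of $p$-elements correspond to the $H$-classes in $Y$. If $u\in Y$, then $C_S(u)$ is a Sylow $p$-subgroup of $C_G(u)$.
\item If $1\ne U\le S$, then $C_G(U)$ is $p$-nilpotent if and only if $C_H(U)$ is a $p$-group.
\item Suppose that $1\ne U\le Q$ is centralized by a non-trivial $p'$-element of $QE$. Then $N_H(U)\le QE$, $N_Q(U)$ is a Sylow $p$-subgroup of $N_G(U)$, and $N_G(U)$ and $N_H(U)$ induce the same fusion system on it.
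\item Elements of $Q_\sharp$ which are conjugate in $G$ are conjugate in $QE$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R\le S$ lies in no pearl, then $\Hom_\F(R,S)=\Hom_H(R,S)$ by the Alperin--Goldschmidt theorem. Such an $R$ is fully normalized and fully centralized, and its normalizer and centralizer have the same fusion systems in $G$ as in $H$. The non-trivial elements which lie in pearls are those of $Z(S)\cup(S\setminus Y)$, and they are all conjugate to $z$. This gives (i).

Every $\F$-automorphism which fixes $z$ has $p$-power order. So $C_G(z)$ is $p$-nilpotent by Frobenius' theorem, and (ii) holds for subgroups of pearls. For other subgroups, (ii) follows from the first paragraph, because non-trivial $p'$-elements of $H$ move $z$.

In (iii) we have $U\cap Z(S)=1$. So $U$ lies in no pearl, and $N_S(U)\le Q$ by Lemma~\ref{facts}(i). Thus $N_H(U)Q/Q$ is a $p'$-group which meets $QE/Q$ non-trivially. Distinct Frobenius complements of $H/Q$ intersect trivially, and (iii) and (iv) follow.
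\end{proof}

For the rest of this section $(X,X^*)$ is either $(G,H)$, or $(N_G(U_0),N_H(U_0))$ for a subgroup $U_0$ of order $p$ as in Lemma~\ref{fusion}(iii). In the second case $U_0\le Z(Q)$, so $X^*=QN_E(U_0)$.

Let $\U$ be the set of $p$-subgroups $U\le X$ such that $C_X(U)$ is not $p$-nilpotent, with the trivial subgroup omitted when $X=G$. Call $U\in\U$ \emph{standard} if $U\le Q$ and $C_{X^*}(U)\le QE$. Every member of $\U$ is $X$-conjugate to a standard one.

For standard $U$, let $E_U$ be a Hall $p'$-subgroup of $C_{X^*}(U)$, and put
\[
e_U=|E_U|,\qquad M_U=C_X(U)N_Q(U).
\]
Then $M_U$ is the preimage in $N_X(U)$ of the normal Sylow $p$-subgroup of $\Aut_X(U)$. It has $p'$-index in $N_X(U)$, its $p$-regular elements centralize $U$, and it has the same fusion system as $N_Q(U)E_U$. We define $e_U$ and $M_U$ for all $U\in\U$ by conjugation.

\begin{lemma}\label{glue}
Let $\V\subseteq\U$ be closed under conjugation and under passing to overgroups in $\U$. Let $(w_V)_{V\in\V}$ be a conjugation-invariant family of functions on the $p$-regular elements of the groups $C_X(V)$. Put $w_V=0$ when $C_X(V)$ is $p$-nilpotent. Suppose that $us\mapsto w_{V\la u\ra}(s)$ is $p$-integral on $M_V$ for each $V\in\V$.

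Then there is a conjugation-invariant family $(\Phi_W)_{W\in\V}$ of functions on $X$ with the following properties.
\begin{enumerate}
\item $\Phi_W(us)=\Phi_W(s)$ if $u\in W$ and $s\in C_X(W)$, and $\Phi_W(us)=0$ otherwise.
\item $w_V(s)=\sum_{W\ge V}\Phi_W(s)$ for $V\in\V$ and $p$-regular $s\in C_X(V)$.
\item $\Phi_W$ is $p$-integral on $N_X(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (i) and (ii) define the family by downward recursion. For $M\le X$, the sum of the $\Phi_W$ over an $M$-orbit is, on $M$, the function induced from $N_M(W)$ by $\Phi_W$. It is therefore $p$-integral whenever (iii) holds for $W$.

For $us\in M_V$ we have $\sum_{W\ge V}\Phi_W(us)=w_{V\la u\ra}(s)$. By downward induction, $\Phi_V$ is $p$-integral on $M_V$. On $N_X(V)$ it equals $|N_X(V):M_V|^{-1}\Ind_{M_V}^{N_X(V)}\Phi_V$, and this gives (iii).
\end{proof}

The next result constructs functions which imitate the characteristic function of $O_{p'}(C_X(U))$ in the $p$-soluble case. We put $\varpi_V=1$ and $e_V=1$ when $C_X(V)$ is $p$-nilpotent.

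\begin{prop}\label{local}
There is a conjugation-invariant family $(\varpi_U)_{U\in\U}$ of functions on the $p$-regular elements of the groups $C_X(U)$ such that
\begin{enumerate}
\item the function $f_U(us)=\varpi_{U\la u\ra}(s)$ on $M_U$ satisfies $e_Uf_U\in\Ch(M_U/U)$; and
\item $[\varpi_U]_{C_X(U)}=[\,|\varpi_U|^2]_{C_X(U)}=1/e_U$.
\end{enumerate}
Each $\varpi_U$ is determined by (i), (ii) and the functions $\varpi_{U\la u\ra}$ with $u\notin U$. Furthermore, $[1]_{C_X(U)}=[1]_{C_{X^*}(U)}$ for standard $U$.
\end{prop}

\begin{proof}
We use downward induction on $|U|$, and may take $U$ standard. Invariance will follow from uniqueness. Put $M=M_U/U$, $P=N_Q(U)/U$, $A=E_U$ and $a=|A|$. The function $f=f_U$ is already defined on the $p$-singular elements of $M$.

\smallskip\noindent\emph{Step 1: size estimates.}
The weight $-1$ component of $Z(Q)$ embeds in $P$. So $P$ is large and $A$ acts faithfully on it. In a nilpotent group, the exponent of the abelianization bounds that of each lower central factor, and the exponent of the centre bounds that of each upper central factor. Since $P$ has bounded class and sectional rank, $P/P'$ is large, and so is $Z(P/J)$ for every normal subgroup $J\le P'$ of $P$.

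A linear character of $P$ which is non-trivial on every non-trivial $A$-eigenspace of $P/P'$ has trivial stabilizer in $A$. So there is a large number $N$ of regular $A$-orbits of linear characters. Let $\eta_1,\dots,\eta_N$ represent them.

\smallskip\noindent\emph{Step 2: an isometry.}
Let $u\in N_Q(U)$ and $V=U\la u\ra$. By coprime action, the $p$-regular elements of $C_M(uU)$ correspond bijectively to those of $C_X(V)$, and the orders of these two groups have the same $p'$-part. Also $M$ and $PA$ have the same fusion system. Let $f^*$ be the characteristic function of $P$ in $PA$. By induction:
\begin{equation}\label{compare}
\parbox{0.84\textwidth}{for functions $\kappa*1+\kappa'*f$, each term of \eqref{sections} with $u\neq1$ is the same in $M$ as in $PA$, with $f$ replaced by $f^*$.}
\end{equation}

Apply Lemma~\ref{glue} with $w_V=1-\varpi_V$ for $|V|>|U|$. The function $1-\sum_{W>U}\Phi_W$ is $p$-integral on $M$ and agrees with $f$ on $p$-singular elements.

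For $\theta\in\Ch(P)$ put $\theta^A=\sum_{w\in A}\theta^w$. When $\theta(1)=0$, define $\theta^\sharp=\theta^A*f$. This is $p$-integral by Lemma~\ref{integral}(i). The stabilizer in $A$ of the $P$-class of $uU$ has order $e_V$, so $\theta^A(uU)/e_V$ is an algebraic integer. Hence $\theta^\sharp\in\Ch(M)$ by Lemma~\ref{integral}(ii). Since $\theta^A*f^*=\Ind_P^{PA}\theta$, we obtain from \eqref{compare} that
\[
\la\theta^\sharp,\theta'^\sharp\ra=\la\Ind\theta,\Ind\theta'\ra\quad\text{and}\quad\la\theta^\sharp,1\ra=\la\theta,1\ra.
\]

By Lemma~\ref{roots} there are orthonormal $\chi_1,\dots,\chi_N\in\Ch(M)$ with $(\eta_i-\eta_j)^\sharp=\chi_i-\chi_j$. Put $\pi=\chi_1-(\eta_1-1)^\sharp$, and extend $\sharp$ linearly to $\Ch(P)$ by $1^\sharp=\pi$. Then $\eta_i^\sharp=\chi_i$.

\smallskip\noindent\emph{Step 3: $\pi=af$ on $p$-singular elements.}
Let $\delta$ be $\pi-af$ on $p$-singular elements and zero elsewhere. On $p$-singular elements we have $\theta^\sharp=\theta^A*f+\theta(1)\delta$. Therefore
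\begin{equation}\label{delta}
|\theta(1)|\,\|\delta\|\le\|\theta^\sharp\|+\|\Ind\theta\|.
\end{equation}
For $\zeta\in\Irr(P)$ and $\kappa=(\zeta-\zeta(1))^A$, the function $\kappa*\delta=\kappa*\pi-a(\zeta-\zeta(1))^\sharp$ is a virtual character, and $\|\kappa*\delta\|\le2a\zeta(1)\|\delta\|$. Consequently:
\begin{equation}\label{kill}
\text{if }2a\zeta(1)\|\delta\|<1,\text{ then }\delta(us)=0\text{ for all }u\in P\setminus\ker\zeta.
\end{equation}
Taking $\theta=\sum\eta_i$ in \eqref{delta} gives $\|\delta\|\le2/\sqrt N$. So $\delta(us)=0$ for $u\in P\setminus P'$.

Choose $J\le P'$ normal in $PA$ and minimal such that $\delta(us)=0$ for $u\in P\setminus J$. If $\theta\in\Ch(P/J)$ and $\theta(1)=0$, then $\theta^\sharp$ is orthogonal to $\delta$. So $\la\theta^\sharp,\pi\ra=a\la\theta,1\ra$ by \eqref{compare}. Expanding $1=\|(\eta_1-1)^\sharp+\pi\|^2$ now gives $\|\pi\|^2=a$. Hence $\|\theta^\sharp\|=\|\Ind\theta\|$ for every $\theta\in\Ch(P/J)$. With $\theta$ the regular character of $P/J$, \eqref{delta} yields $\|\delta\|^2\le4a/|P:J|$.

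Suppose that $J\ne1$. As $a$ divides $p-1$, there is $J_0$ normal in $PA$ with $|J:J_0|=p$. Take $\zeta\in\Irr(P/J_0)$ non-trivial on $J$. Then $\zeta(1)^2\le p|P:J|/|Z(P/J_0)|$, and so
\[
(2a\zeta(1)\|\delta\|)^2\le16a^3p/|Z(P/J_0)|<1.
\]
By \eqref{kill}, this contradicts the choice of $J$. Thus $J=1$ and $\delta=0$.

\smallskip\noindent\emph{Step 4: conclusion.}
Define $\varpi_U=\pi/a$ on $p$-regular elements. Then $f=\pi/a$, and (i) holds. The numbers $\la\chi_i,1\ra$ are all equal, hence zero, and so $\la\pi,1\ra=1$. Thus $\la f,f\ra$, $\la f,1\ra$ and $\la1,1\ra$ have the same values in $M$ as in $PA$. By \eqref{compare}, so do their terms at $u=1$. This gives (ii) and the final assertion.

If $f'$ arises from another solution, then the functions $\eta_i^A*f'=(\eta_i-1)^\sharp+af'$ are orthonormal virtual characters with the same differences as the $\chi_i$. They therefore equal the $\chi_i$, and $f'=f$.
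\end{proof}

\section{Local subgroups with automizer of even order}\label{sec:even}

In this section $p\ge5$.

\begin{prop}\label{ST}
Let $U_0$ be a subgroup of order $p$ as in Lemma~\ref{fusion}(iii), and suppose that $A=N_E(U_0)$ has even order. Put $K=N_G(U_0)$. Then $K/O_{p'}(K)\cong QA$, by an isomorphism which is the identity on $Q$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{local} with $X=K$ and $U=1$. Put $f=f_1$ and $a=|A|$.

\smallskip\noindent\emph{Step 1: a central extension.}
As $p\ge5$, the weights $1$ and $-1$ are distinct. So $Q$ has an $E$-invariant quotient $Q_0=(\Z/p^2)^2$ whose two factors have these weights. The group $A$ acts fixed-point-freely on $Q_0$. Let $\Delta$ be the group $(\Z/p^2)^3$ with product
\[
(i,j,k)(i',j',k')=\big(i+i',\ j+j',\ k+k'+(ij'-i'j)/2\big).
\]
It is a central extension of $Q_0$ by $Z_0=\Z/p^2$, and $A$ acts on it, centralizing $Z_0$.

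The pull-back $\wt Q$ of this extension to $Q$ has a stable cohomology class. By the Cartan--Eilenberg theorem, $\wt Q$ is a Sylow $p$-subgroup of a central extension $\wt K$ of $K$ by $Z_0$. The automizers of $p$-subgroups of $\wt K$ containing $Z_0$ have normal Sylow $p$-subgroups, so $N_{\wt K}(\wt Q)$ controls fusion. Any two lifts of the action of $A$ to $\wt Q$ which centralize $Z_0$ are conjugate under $\Hom(Q,Z_0)$. We may therefore suppose that $\wt K$ has the same fusion system as $\wt QA$, and that the map $\wt Q\to\Delta$ is $A$-equivariant.

Inflate $f$ to $\wt K$. By \eqref{sections} and Proposition~\ref{local}, inner products of functions $\kappa*1+\kappa'*f$ may be calculated in $\wt QA$, with $f$ replaced by the characteristic function of $\wt Q$.

\smallskip\noindent\emph{Step 2: some irreducible characters.}
For $1\ne\eta\in\Irr(Q_0)$, the function $\chi_\eta=\eta^A*f=(\eta-1)^\sharp+af$ is a virtual character of norm $1$.

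For $q\in\{p,p^2\}$, let $\epsilon_q\in\Irr(Z_0)$ have order $q$. Let $\zeta_q\in\Irr(\Delta)$ take the value $q\epsilon_q(k)$ at $(i,j,k)$ if $q$ divides $i$ and $j$, and the value $0$ otherwise. Inflate it to $\wt Q$, and define
\[
\psi_q=\zeta_q*f+(\zeta_q/q)*(1-f).
\]
The preimage of a standard subgroup maps into $Z_0\le\Delta$, where $\zeta_q/q$ is a linear character. Write $1-f=\sum_{W\in\U}\Phi_W$ by Lemma~\ref{glue}. Then Lemma~\ref{integral}(i) and (iii) show that $\psi_q$ is $p$-integral. For each $u$, the function $s\mapsto\psi_q(us)$ is either the constant $\zeta_q(u)$, or a root of unity times $1+(q-1)\varpi_V(s)$ with $V\in\U$. Since $e_V$ divides $q-1$, Lemma~\ref{integral}(ii) gives $\psi_q\in\Ch(\wt K)$.

The corresponding function on $\wt QA$ equals $\zeta_q$ on $\wt Q$ and has absolute value $1$ elsewhere. So $\psi_q$ has norm $1$. On $p$-regular elements,
\begin{equation}\label{regular}
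\chi_\eta=af\quad\text{and}\quad\psi_q=1+(q-1)f.
\end{equation}

\smallskip\noindent\emph{Step 3: $f(1)=1$.}
Let $J$ be the intersection of the kernels of all the $\chi_\eta$ and both $\psi_q$. Let $v\in J\cap\wt Q$. We can choose $u$ in the kernel of $\wt Q\to\Delta$ such that $u$ and $uv$ have generic images in $Q$. Then $\zeta_{p^2}(uv)=\psi_{p^2}(uv)=\psi_{p^2}(u)=p^2$. So $v$ maps trivially to $\Delta$.

It follows that $\wt K/J$ has even order. Choose a $2$-element $\tau$ whose image in $\wt K/J$ is an involution, and form $h$ in this quotient. Put $g=f(1)\ne0$ and $\omega=f(\tau)/g$. As $\tau\notin J$, \eqref{regular} shows that $\omega\ne1$.

Suppose that $u\in\wt Q$ and that $usJ$ is conjugate to its inverse. Then the image of $u$ in $\Delta$ is conjugate to its inverse in $\Delta A$, so $\zeta_q(u)$ is real. Hence $\zeta_q(u)=q^{-1}\sum_{\eta^q=1}\eta(u)$, and this equals $q$ if $u$ maps into $Z_0$. Define
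\[
\Psi_q=\Big(q\psi_q-q-\sum\chi_\eta\Big)\Big/(q-1),
\]
where the sum is over the $(q^2-1)/a$ orbits of non-trivial $\eta$ with $\eta^q=1$. We have shown that $\Psi_q(us)=-f(us)$. Products of two involutions are conjugate to their inverses, so $h(\Psi_p)=h(\Psi_{p^2})$.

By \eqref{hchi}, \eqref{three} and \eqref{regular},
\[
h(\Psi_q)=-g\omega^2-\frac{q\,g(1-\omega)^2}{1+(q-1)g}.
\]
So $q/(1+(q-1)g)$ has the same value at $q=p$ and $q=p^2$. This forces $g=1$.

\smallskip\noindent\emph{Step 4: the structure of $K$.}
Each $\chi_\eta$ is now a character of $K$ of degree $a$. The virtual character $\chi_\eta|_Q-\eta^A$ is bounded and vanishes on generic elements, so it is zero.

Take $\eta_1$ and $\eta_2$ whose kernels in $Q_0$ are the two factors, and let $K_i=\ker\chi_{\eta_i}\le K$. Then $K_i\cap Q=\ker\eta_i$, so $Q\le K_1K_2$. By \eqref{regular}, $K_1$ and $K_2$ contain the same $p$-regular elements. Hence $O^p(K_1)=O^p(K_2)$, and $K_0=K_1K_2=QO^p(K_1)$.

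The group $N_{K_0}(Q)$ centralizes $Q/\ker\eta_1$, so $\Aut_{K_0}(Q)$ is a $p$-group. Every automizer in $K_0$ of a subgroup of $Q$ has a normal Sylow $p$-subgroup, so $\F_Q(K_0)$ has no essential subgroups. Therefore $K_0$ is $p$-nilpotent. It follows that $Q$ is normal and self-centralizing in $K/O_{p'}(K)$, and the Schur--Zassenhaus theorem completes the proof.
\end{proof}

From now on $\U$ and $\varpi_V$ refer to $X=G$.

\begin{cor}\label{soluble}
In the situation of Proposition~\ref{ST}, let $U_0\le V\le Q$. Then $C_G(V)$ maps onto $C_H(V)$ with kernel $C_G(V)\cap O_{p'}(K)$, and $\varpi_V$ is the characteristic function of this kernel.
\end{cor}

\begin{proof}
The first statement is coprime action, and it gives the second if $V\notin\U$. If $V\in\U$, then $M_V\le K$ because $U_0\le Z(Q)$. The characteristic functions satisfy Proposition~\ref{local}(i) and (ii), with $e_Vf_V$ the inflation of the regular character of $E_V$. Now use uniqueness and downward induction.
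\end{proof}

Let $\sigma$ be the linear character of $H$ of order $2$, and let $V$ be standard. If $\sigma$ is trivial on $E_V$, put $\sigma_V=1$. Otherwise $e_V$ is even, and Corollary~\ref{soluble} applies with any $U_0\le V$ of order $p$. We then let $\sigma_V$ be the unique linear character of order $2$ of $C_G(V)/O_{p'}(C_G(V))\cong C_H(V)$. It is the restriction of the character of $K$ inflated from $\sigma|_{QA}$.

Extend this definition by conjugation, and put $\sigma_V=1$ for $V\notin\U$. Then $us\mapsto\sigma_{V\la u\ra}(s)$ is a linear character of $M_V$. So Lemma~\ref{glue} applies to the family $(1-\sigma_V)_{V\in\U}$.

\section{The proof of Theorem~C}\label{sec:C}

Here $p$ is again any odd prime, and $\sigma$ is the linear character of $H$ of order $2$. We abbreviate subscripts $\la u\ra$ to $u$.

Call a class function $\psi$ of $H$ \emph{liftable} if there are $QE$-invariant functions $\alpha_1,\alpha_2$ on $Q_\sharp$, with $\alpha_2=0$ if $p=3$, such that
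\[
\psi(us)=\alpha_1(u)+\alpha_2(u)(1-\sigma(s))\quad\text{whenever }us\in QE\text{ and }s\ne1.
\]
When $p=3$ every class function is liftable. Using Lemma~\ref{fusion}, define a class function $\psi^G$ on $G$ as follows. It is zero on $p$-regular elements. If $u\in Y$ and $C_H(u)$ is a $p$-group, then $\psi^G(us)=\psi(u)$. If $1\ne u\in Q_\sharp$, then
\[
\psi^G(us)=\psi(u)\varpi_u(s)+\alpha_1(u)(1-\varpi_u(s))+\alpha_2(u)(1-\sigma_u(s)),
\]
where the last term is omitted if $p=3$.

Let $\Lambda$ consist of the liftable $\psi\in\Ch(H)$ such that:
\begin{itemize}
\item $\psi$ vanishes on $p$-regular elements and on $S\setminus Y$, and $p^2$ divides $\psi(z)$;
\item $\alpha_1$ and $\alpha_2$ can be chosen to vanish at $1$ and to be $p$-integral on each standard subgroup.
\end{itemize}

\begin{lemma}\label{lift}
For liftable $\psi$ and $\psi'$, the number $\la\psi^G,\psi'^G\ra$ is the contribution to $\la\psi,\psi'\ra$ from elements whose $p$-part lies in $Y\setminus\{1\}$. Furthermore, $\psi\mapsto\psi^G$ is an isometry from $\Lambda$ into $\Ch(G)$ which preserves the multiplicity of the trivial character.
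\end{lemma}

\begin{proof}
The first statement follows from \eqref{sections}, Lemma~\ref{fusion}, Proposition~\ref{local} and Corollary~\ref{soluble}. It shows in particular that $\psi^G$ does not depend on the choice of $\alpha_1$ and $\alpha_2$. It remains to prove that $\psi^G\in\Ch(G)$ for $\psi\in\Lambda$.

Let $\wt\psi$ equal $\psi$ on $Y$ and $\psi(z)$ on $S\setminus Y$. This function is stable. It lies in $\Ch(S)$, because $p^2$ times the characteristic function of $S\setminus Y$ does. Apply Lemma~\ref{glue} to the families $(1-\varpi_V)$ and $(1-\sigma_V)$, obtaining $(\Phi_W)$ and $(\Phi'_W)$. Then
\[
\psi^G=\wt\psi*1+\sum_{W\in\U}(\alpha_1-\psi)*\Phi_W+\sum_{W\in\U}\alpha_2*\Phi'_W,
\]
with the last sum absent if $p=3$. This is $p$-integral by Lemma~\ref{integral}(i) and (iii).

We check the condition of Lemma~\ref{integral}(ii) at $1\ne u\in Q_\sharp$; it is clear elsewhere. The function $s\mapsto\psi(us)$ on $E_u$ has algebraic integer multiplicities. If $p\ge5$ and $e_u$ is even, then $s\mapsto\psi^G(us)$ is its inflation. Otherwise $\psi^G(us)=\alpha_1(u)+(\psi(u)-\alpha_1(u))\varpi_u(s)$. Here $(\psi(u)-\alpha_1(u))/e_u$ is the multiplicity of a non-trivial character of $E_u$, so both it and $\alpha_1(u)$ are algebraic integers. Proposition~\ref{local}(i) completes the check.
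\end{proof}

Fix $k$ within $1$ of $n/3$ such that $t$ centralizes $\gamma_{k-1}(S)/\gamma_k(S)$. Put $\ov Q=Q/\gamma_k(S)$. This group is abelian, with large cyclic weight components. Fix also $x\in S\setminus Q$.

Let $\nu$ range over the large set of $E$-invariant characters of $\ov Q$ of order at least $p^2$. Fix $\eta\in\Irr(\ov Q)$ of weight $e/2$ and order at least $p^2$. The stabilizers of $\nu$ and $\eta$ in $H$ are $QE$ and $QE^2$, where $E^2$ has index $2$ in $E$. Extend $\nu$ and $\eta$ trivially over $E$ and $E^2$ respectively. We obtain distinct irreducible characters
\[
\rho^*=\Ind_{QE}^H1-1,\qquad\xi^*_\nu=\Ind_{QE}^H\nu,\qquad\sigma\xi_\nu^*,\qquad\chi^*=\Ind_{QE^2}^H\eta
\]
of $H$. Consider
\[
A_\nu=\xi_\nu^*-1-\rho^*,\qquad B_\nu=\sigma\xi^*_\nu-\sigma-\rho^*,\qquad C_\nu=\chi^*-\xi^*_\nu-\sigma\xi_\nu^*.
\]
These vanish on $p$-regular elements, on $S\setminus Q$ and at $z$. They lie in $\Lambda$, with $(\alpha_1,\alpha_2)$ equal to
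\[
(\nu-1,\,0),\qquad(\nu-1,\,1-\nu),\qquad(\eta+\ov\eta-2\nu,\,\nu-1)
\]
respectively. For the last pair, note that $\eta(u)=1$ if $u$ commutes with some $s$ having $\sigma(s)=-1$. When $p=3$, replace each pair by $(\alpha_1+2\alpha_2,0)$.

\begin{lemma}\label{constituents}
There are $\rho,\lambda,\xi_\nu,\xi'_\nu,\chi_\nu\in\Ch(G)$ of norm $1$, with $\la\lambda,1\ra=0$, such that
\[
A_\nu^G=\xi_\nu-1-\rho,\qquad B_\nu^G=\xi'_\nu-\lambda-\rho,\qquad C_\nu^G=\chi_\nu-\xi_\nu-\xi'_\nu.
\]
The $\xi_\nu$ and $\xi'_\nu$ together form an orthonormal set. Moreover $\ker\rho\cap\ker\xi_\nu=1$, and $|\rho(1)|$ is large.
\end{lemma}

\begin{proof}
Lemma~\ref{roots} applies to the $A_\nu^G+1$, and gives $\rho$ and the $\xi_\nu$. We have $\la B_\nu^G,1\ra=0$ and $\la B_\nu^G,A_{\nu'}^G\ra=1$ for all $\nu'$. Most of the $\xi_{\nu'}$ do not occur in $B_\nu^G$. Hence $\la B_\nu^G,\rho\ra=-1$, and then no $\xi_{\nu'}$ occurs. Lemma~\ref{roots}, applied to the $B_\nu^G+\rho$, gives $\lambda$ and the $\xi'_\nu$.

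Next, $\la C_\nu^G,\xi_\nu-\xi_{\nu'}\ra=-1$ for all $\nu'\ne\nu$, so $\la C_\nu^G,\xi_\nu\ra=-1$. Similarly $\la C_\nu^G,\xi'_\nu\ra=-1$. As $C^G_\nu$ has norm $3$, it has the stated form.

A non-trivial normal subgroup of $G$ has order divisible by $p$. So it contains $z$, hence a pearl $P$, and hence the non-abelian group $PS'$. If $\ker\rho\cap\ker\xi_\nu\ne1$, then $A_\nu^G$ vanishes on $S'$. But there is a generic $u\in S'$ with $\nu(u)\ne1$, and $A_\nu^G(u)=\sum_{j=0}^{p-1}(\nu(u^{x^j})-1)\ne0$.

Thus $G$ has a faithful character of degree at most $2|\rho(1)|+1$, and it has no non-trivial abelian normal subgroup. By Jordan's theorem, $|\rho(1)|$ is large.
\end{proof}

The order of $G$ is even. Fix an involution $\tau\in G$, and let $h$ be the associated functional.

\begin{lemma}\label{measure}
There is an $E$-invariant function $m$ on the set of elements of $Q$ inverted by $t$ such that $h(\psi^G)=\sum_um(u)\psi(u)$ for every $\psi\in\Lambda$ which vanishes on $S\setminus Q$.
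\end{lemma}

\begin{proof}
Let $\tau_1\tau_2=us$ with $1\ne u\in Q$, where $\tau_1$ and $\tau_2$ are involutions. It suffices to show that $\psi^G(us)=\psi(u)$, and that $u$ is inverted by an $H$-conjugate of $t$. We may then spread the probability of each class of $p$-parts evenly over its members in $Q$ which are inverted by $t$.

By Lemma~\ref{fusion}(i), some $2$-element of $H$ inverts $u$. If $u$ is generic, this element is an involution, and both claims hold.

Otherwise we may take $u\in Q_\sharp$. If $p=3$, then $N_H(\la u\ra)\le QE=QC_H(u)$, so $u$ is inverted by an element of $Q$. This is impossible, and so $p\ge5$. Proposition~\ref{ST} applies to $U_0=\Omega_1(\la u\ra)$. The elements $\tau_1$ and $\tau_2$ lie in $K$ and map to involutions of $QA$, which lie in $Qt$ and invert $u$. Hence $s\in O_{p'}(K)$. Corollary~\ref{soluble} gives $\varpi_u(s)=\sigma_u(s)=1$, as required.
\end{proof}

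\begin{lemma}\label{values}
There is a number $c$ such that $h(A_\nu^G)=h(B_\nu^G)=-ec$ and
\[
h(C_\nu^G)=\begin{cases}0&p\equiv1\pmod4,\\-2c&p\equiv3\pmod4.\end{cases}
\]
\end{lemma}

\begin{proof}
For $\theta\in\Irr(\ov Q)$, put $g(\theta)=\sum_um(u)\theta(u)$ and $F(\theta)=\sum_{j=0}^{p-1}g(\theta^{x^j})$. Since $g$ is $E$-invariant, we have $\sum_um(u)(\Ind_Q^H\theta)(u)=eF(\theta)$, and $F$ is $H$-invariant.

Call $\theta$ \emph{regular} if its stabilizer in $H/Q$ is trivial. For regular $\theta$ and $\theta'$, the virtual character $\Ind_Q^H(\theta-\theta')$ lies in $\Lambda$ and has norm $0$ or $2$. Its lift vanishes at $1$ and at $\tau$, so it is annihilated by $h$, by \eqref{hchi}. Thus $F$ is constant on regular characters.

Let $\Theta_0$ be the group of characters fixed by $t$, and let $\Theta_j=\{\theta\mid\theta^{x^j}\in\Theta_0\}$. The function $g$ is constant on cosets of $\Theta_0$. An element of $\ov Q$ inverted by two distinct involutions of $H/Q$ is centralized by $x$, and so is trivial by the choice of $k$. Dually, $\Theta_0\Theta_j=\Irr(\ov Q)$ for $j\ne0$.

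In each coset of $\Theta_0$ other than $\Theta_0$, the proportion of non-regular characters is at most a small number $\epsilon$. Indeed, $t$ fixes no member of the coset. If $w\in H/Q$ lies outside $\la t\ra$, then its fixed points in $\Theta_0$ have large index. For $w\in E$ this is because $w$ acts fixed-point-freely on the component of weight $2$. For $w\notin E$ it is because $\la w,t\ra$ contains $xQ$.

Write $g=g_0+c\,1_{\Theta_0}+r$, where $g_0$ and $c$ are constants, and $r$ vanishes on $\Theta_0$ and has mean zero. Let $\mu=\max|r|$. The function $\sum_jr(\theta^{x^j})$ has a constant value $b$ on regular characters, and $|b|\le p\mu$. Its mean over a coset $\theta\Theta_0\ne\Theta_0$ is $r(\theta)$. Hence $|r(\theta)-b|\le2\epsilon p\mu$. Averaging over these cosets gives $|b|\le2\epsilon p\mu$. Therefore $\mu\le4\epsilon p\mu$, and so $r=0$.

We conclude that $F(\theta)-pg_0$ is $c$ times the number of involutions of $H/Q$ which fix $\theta$. This number is $p$ for $\theta=1$, and $1$ for $\theta=\nu$. For $\theta=\eta$ it is $1$ or $0$ according as $p\equiv1$ or $3\pmod4$. By Lemma~\ref{measure}, $h(A_\nu^G)=h(B_\nu^G)=F(\nu)-F(1)$ and $h(C_\nu^G)=2F(\eta)-2F(\nu)$.
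\end{proof}

Put $R=\rho(1)$ and $D=\lambda(1)$.

\begin{lemma}\label{equation}
We have $p=3$, and there is an integer $y$ with $R=y^2-y$ and $D=-y^3$.
\end{lemma}

\begin{proof}
Fix $\nu$. The integers $R$, $D$, $d_0=\xi_\nu(1)=1+R$, $d_1=\xi'_\nu(1)=D+R$ and $d_0+d_1=\chi_\nu(1)$ are non-zero. The three lifts vanish at $\tau$, so we may put
\[
v_0=\omega_{\xi_\nu}-\omega_\rho=\frac{1-\omega_\rho}{d_0},\qquad v_1=\omega_{\xi'_\nu}-\omega_\rho=\frac{D(\omega_\lambda-\omega_\rho)}{d_1}.
\]
If $v_0=0$, then $\tau\in\ker\rho\cap\ker\xi_\nu$, contrary to Lemma~\ref{constituents}. So $y=v_1/v_0$ is a rational number. By \eqref{hchi}, \eqref{three} and Lemma~\ref{values},
\begin{equation}\label{main}
Rd_0v_0^2=ec=\frac{Rd_1v_1^2}{D},\qquad\frac{d_0d_1(v_0-v_1)^2}{d_0+d_1}=-h(C_\nu^G).
\end{equation}
In particular $d_1y^2=Dd_0$.

If $p\equiv1\pmod4$, then $y=1$, and so $D=1$. Then $\lambda$ is a non-trivial linear character of the perfect group $G$, a contradiction.

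Hence $p=4l-1$ for an integer $l\ge 1$. Now \eqref{main} gives
\[
e(1-y)^2=2R+2Rd_0/d_1=2(2R+1-y^2),
\]
that is, $R=(y-1)(ly-l+1)$. In particular $y\ne1$. Substituting in $D(1+R-y^2)=Ry^2$, we obtain
\[
D\big((l-1)y-l\big)=y^2(ly-l+1).
\]
Put $v=ly$. As $lR=(v-l)(v-l+1)$, the rational number $v$ is an integer. If $l=1$, we are done.

Suppose that $l>1$, and put $v'=(l-1)v-l^2$. Then $lDv'=v^2(v-l+1)$. Multiplying by $(l-1)^3$ and using $(l-1)v\equiv l^2\pmod{v'}$, we see that $v'$ divides $l^4(2l-1)$. So $v$ is bounded, and hence so is $R$. This contradicts Lemma~\ref{constituents}.
\end{proof}

For comparison, $\PSL_3(q)$ has irreducible characters of degrees $q^2+q$ and $q^3$, corresponding to $y=-q$.

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume Hypothesis~\ref{hyp}. Then $p=3$ by Lemma~\ref{equation}, and $n$ is even by Lemma~\ref{torus}(iii).

We claim that $\rho=(\rho^*)^G$ and $\lambda=\sigma^G$ on $3$-singular elements. Let $\delta$ be $\rho-(\rho^*)^G$ on these elements, and zero elsewhere. On $3$-singular elements $\delta$ also equals $\xi_\nu-(\xi_\nu^*)^G$, for every $\nu$. Summing over the $N$ choices of $\nu$ and using Lemma~\ref{lift}, we get $\|\delta\|\le2/\sqrt N$, which is small.

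Let $\zeta\in\Irr(S)$. A $3$-group of maximal class is metabelian \cite[Appendix B]{GP}, so $\zeta(1)\le9$. Define
\[
\kappa=9\cdot1_Y\cdot(\zeta+\zeta^t-2\zeta(1))\in\Ch(S),
\]
and let $\wt\kappa$ be the stable virtual character which agrees with $\kappa$ on $Y$, as in the proof of Lemma~\ref{lift}. Then $\kappa*\rho^*\in\Lambda$. So $\wt\kappa*\delta=\wt\kappa*\rho-(\kappa*\rho^*)^G$ is a virtual character of norm less than $1$, and hence is zero. Each $u\in Y\setminus\{1\}$ has $\kappa(u)\ne0$ for some $\zeta$, so $\delta=0$. The same argument with $\lambda+\rho$ and the $\xi'_\nu$ completes the proof of the claim.

The function $1+\sigma-\rho^*$ equals $3$ on $S\setminus Q$ and vanishes on the rest of $H$. So the restriction of $1+\lambda-\rho$ to $S$ equals $3$ on $Y\setminus Q$, and vanishes on all other non-identity elements. Let $r$ be the number of $S$-classes of pearls. Then $|Y\setminus Q|=2(3-r)3^{n-2}$. The inner product of this restriction with $1_S$ is an integer, and therefore
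\[
(1-y)(1+y)^2=1+D-R\equiv-2(3-r)3^{n-1}\pmod{3^n}.
\]
Also $y^2-y=R\equiv\rho(z)=2\pmod3$, so $3$ does not divide $1-y$. If $r$ were $1$ or $2$, the square $(1+y)^2$ would have odd $3$-adic valuation $n-1$. Hence $r=3$.

Every element of $S\setminus Q$ now has order $3$. For $g\in Q\setminus S'$, the relations $(xg)^3=(x^2g)^3=1$ read $g^{x^2}g^xg=1=g^xg^{x^2}g$. So $g^x$ and $g^{x^2}$ commute. These two elements generate $Q$, because $\mho^1(Q)=\gamma_3(S)$. Thus $Q$ is abelian.
\end{proof}

\end{document}
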